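\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\rD}{\mathrm{d}}
\newcommand{\fG}{\mathfrak{g}}
\newcommand{\fK}{\mathfrak{k}}
\newcommand{\fN}{\mathfrak{n}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{Incompressible Euler fluids on compact manifolds\\ of cohomogeneity at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
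\maketitle

\begin{abstract}
Consider an isometric action of a compact Lie group $G$ on a compact and connected Riemannian manifold, with principal orbits of codimension at most two. We prove that smooth $G$-invariant solutions of the incompressible Euler equations exist for all time, provided that in cohomogeneity two the initial swirl is constant (for example, zero). There is no restriction on the dimension, the invariant metric or the singular orbits, and no vanishing condition is imposed on the vorticity. The condition on the swirl is automatic if the principal isotropy group has finite index in its normaliser.
\end{abstract}

\section{Introduction}

On a compact Riemannian manifold $(M,\sg)$ of dimension $n\ge2$, the velocity $u$ and pressure $p$ of an ideal incompressible fluid obey the Euler equations
\begin{equation}\label{Euler}
\partial_tu+\nabla_uu+\nabla p=0,\qquad \nabla\cdot u=0,
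\end{equation}
and $u$ is required to be tangent to $\partial M$ if there is a boundary. The \emph{vorticity} is the two-form $\omega=\rD u^\flat$. Smooth initial data produce smooth solutions for a short time, and we are concerned with geometric conditions which make these solutions global.

Some condition is needed. Tao \cite{Tao} conjectured that smooth solutions can break down on a closed manifold. In recent preprints, finite-time singularities have been constructed from smooth data on $\R^3$ by OpenAI \cite{OAI}, and on the three-torus by Alp\"oge, Buckmaster and Coiculescu \cite{ABC}. In the other direction, Buttsworth and Orchard \cite{BO} proved that a solution is global whenever it is invariant under a compact group $G$ of isometries acting with cohomogeneity one. They left open what happens under weaker symmetry.

Cohomogeneity two includes axisymmetric flow, where the answer depends on the \emph{swirl}. For a general action, we use this name for the functions
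\[
\mu_X=\sg(u,X^*),\qquad X\in\fG=\mathrm{Lie}(G),
\]
where $X^*$ is the action field of $X$. We say that $u$ has \emph{constant swirl} if every $\mu_X$ is constant on $M$. This includes the \emph{swirl-free} fields, which are those perpendicular to all orbits. Smooth axisymmetric flows with swirl can become singular, by work of Chen and Hou \cite{CH} on a periodic cylinder and of Shao, Wei and Zhang \cite{SWZswirl} on $\R^3$. Without swirl, global regularity on $\R^3$ goes back to Ukhovskii and Yudovich \cite{UY} (see also \cite{Danchin}), and it was extended to three-manifolds with a Killing field by Lichtenfelz, Misio\l ek and Preston \cite{LMP}.

In higher dimensions, swirl-free flows are only partly understood, and they have been proposed as candidates for blow-up \cite{DE,MT}. The results closest to ours concern $\R^n$ with $n\le6$, under decay assumptions. Shao, Wei and Zhang \cite{SWZ} prove global regularity in the axisymmetric case. Egamberganov and Lim \cite{EL}, following Choi, Jeong and Lim \cite{CJL}, do so for bi-rotational symmetry, that is, for $\SO(p)\times\SO(q)$ acting on $\R^{p+q}$. They assume that the ratio of the vorticity to the orbit volume is bounded, which does not follow from smoothness when $n\ge5$. A bound of the same type is assumed in the work of Bresch and M\'etivier \cite{BM} on the closely related lake equations.

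In this paper, we settle the swirl-free problem on all compact manifolds of cohomogeneity two.

\begin{thm}\label{main}
Let $G$ be a compact Lie group acting isometrically, with cohomogeneity at most two, on a closed and connected Riemannian manifold $(M,\sg)$. Let $u_0$ be a smooth, $G$-invariant and divergence-free vector field. If the cohomogeneity is two, assume that $u_0$ has constant swirl. Then \eqref{Euler} has a smooth $G$-invariant solution $(u,p)$ on $\R\times M$ with $u(0)=u_0$.
\end{thm}

The cohomogeneity one case is \cite[Theorem 1.1]{BO}, and the new content is cohomogeneity two. For many actions, the hypothesis on the swirl is empty.

\begin{cor}\label{normaliser}
Suppose that the cohomogeneity is two, and that $N_G(H)/H$ is finite, where $H$ is a principal isotropy group. Then every smooth, $G$-invariant and divergence-free $u_0$ generates a smooth solution on $\R\times M$.
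\end{cor}

The corollary applies whenever $H$ and $G$ have equal rank, for instance to $\mathrm{SU}(3)$, $\mathrm{Sp}(2)$ and $\mathrm{G}_2$ acting on themselves by conjugation. It also applies to $\mathrm{O}(n-1)$ acting on $S^n$, and to $\mathrm{O}(n_1)\times\mathrm{O}(n_2)\times\mathrm{O}(n_3)$ acting on $S^{n_1+n_2+n_3-1}$. In each case the invariant metric is arbitrary.

Theorem \ref{main} rests on the following a priori estimate.

\begin{thm}\label{apriori}
In the setting of Theorem \ref{main}, suppose that the cohomogeneity is two, and let $n_*$ be the largest codimension of an orbit. Fix $\alpha\in(1-\frac2{n_*},1)$ and $L,T>0$. There is a constant $C$ such that every smooth $G$-invariant solution on an interval $[0,T')\subseteq[0,T)$, whose initial velocity has constant swirl and satisfies $\|u_0\|_{C^{1,\alpha}}\le L$, obeys
\[
\sup_{0\le t<T'}\|\omega(t)\|_{L^\infty}\le C.
\]
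\end{thm}

These results also hold on compact manifolds with boundary. In that class, the singular solutions of \cite{CH} and \cite{ABC} show that neither the condition on the swirl nor the bound on the cohomogeneity can be removed. Moreover, for axisymmetric flow we have $n_*=n$, and $1-\frac2n$ is exactly the exponent below which Shao, Wei, Zhang and Zhang \cite{SWZZ} construct swirl-free $C^{1,\alpha}$ singularities on $\R^n$. Compactness is used throughout, and we make no claim about global existence on $\R^n$.

Let us describe the proof. As in the classical theory, the \emph{relative vorticity} $|\omega|/b$ is carried by the flow, where $b$ is the volume density of the orbits. The difficulty is that smooth data do not make this quantity bounded. For axisymmetric flow it typically behaves like the $(3-n)^{\text{th}}$ power of the distance to the axis, so in high dimensions it is barely better than integrable. In general there may also be several singular strata, of different codimensions, meeting at corners of $M/G$. We therefore estimate the relative vorticity only on the set of particles whose vorticity exceeds a small threshold at some time. On this set its integrability improves itself: a bound in $L^s$ implies a bound in $L^{s+\eta/2}$, with $\eta>0$ independent of $s$. Finitely many steps give enough integrability for a pointwise argument.

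Three of the tools have well-known antecedents. Lemma \ref{stretch} is a version, for general actions, of the potential estimates for $u^r/r$ in \cite{Danchin,EL}. Lemma \ref{average} is an elementary ball-box estimate in the spirit of \cite{NSW}. Chebyshev's inequality is used along trajectories as in \cite{CDL}.

The paper is arranged as follows. Section \ref{sec:Euler} recalls the local theory of \eqref{Euler} and the quantities it transports. Section \ref{sec:geometry} contains the estimates on the geometry of the orbits. The results above are proved in Section \ref{sec:solutions}, and Section \ref{sec:boundary} deals with manifolds with boundary and with the necessity of the hypotheses.

\section{Geometry of the Euler equations}\label{sec:Euler}

Until Section \ref{sec:boundary}, $M$ is closed and connected. By the Mostow--Palais theorem \cite[Chapter VI]{Bredon}, we may regard $M$ as an invariant submanifold of an orthogonal representation $\R^N$ of $G$. After scaling, $M$ lies in the open ball of radius $\frac12$ about the origin. The embedding need not be isometric, but Euclidean and Riemannian lengths and distances are comparable on $M$.

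We view vector fields as $\R^N$-valued functions, and we set $B(x,R)=\{y\in M:|x-y|<R\}$. Integrals, and norms of forms, are taken with respect to $\sg$. In Sections \ref{sec:Euler} and \ref{sec:geometry}, the constants implied by $\lesssim$ and $\approx$ depend only on $(M,\sg)$, the action and the embedding, unless we say otherwise.

\subsection{Well-posedness and a continuation criterion}

We use the following form of the local theory; see \cite{EM} and \cite[Chapter 17, \S\S2--3]{Taylor}.

\begin{thm}\label{local}
Let $(M,\sg)$ be compact and connected, possibly with boundary. Each smooth divergence-free $u_0$ tangent to $\partial M$ generates a unique smooth solution of \eqref{Euler}, with $\int_Mp=0$, on a maximal interval $[0,T^*)$. The norm $\|u(t)\|_{L^2}$ is constant. For each integer $j>\frac n2+2$ we have $\frac{d}{dt}\|u\|^2_{H^j}\le C_j\|u\|_{C^1}\|u\|^2_{H^j}$, and $\|u(t)\|_{C^1}$ is unbounded if $T^*<\infty$.
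\end{thm}

For $0<r\le1$, define the positive integral operator
\[
P_rf(x)=\int_M\frac{f(y)}{|x-y|^{n-1}\,(|x-y|+r)}\,\rD y.
\]
Its kernel is symmetric, so integration over dyadic annuli and Schur's test give
\begin{equation}\label{Schur}
\|P_rf\|_{L^s}\lesssim\log(2/r)\,\|f\|_{L^s},\qquad 1\le s\le\infty.
\end{equation}

\begin{lem}\label{modulus}
If $u$ is smooth and divergence-free, and $h=|x-x'|>0$, then
\[
|u(x)-u(x')|\lesssim h\big(\|u\|_{L^2}+P_h|\omega|(x)+P_h|\omega|(x')\big).
\]
\end{lem}
\begin{proof}
By the Hodge theorem, $u^\flat$ is the sum of its harmonic part and $\delta\mathcal G\omega$, where $\mathcal G$ is the Green operator on two-forms. The $C^1$ norm of the harmonic part is controlled by $\|u\|_{L^2}$. The operator $\delta\mathcal G$ is pseudodifferential of order $-1$, so its kernel satisfies
\begin{equation}\label{kernel}
|\mathcal K(x,y)|\lesssim|x-y|^{1-n},\qquad|\nabla_x\mathcal K(x,y)|\lesssim|x-y|^{-n}.
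\end{equation}
Join $x$ to $x'$ by a path in $M$ of length at most $Ch$. If $|x-y|\ge2Ch$, the mean value theorem gives $|\mathcal K(x,y)-\mathcal K(x',y)|\lesssim h|x-y|^{-n}$. Otherwise $|x-y|,|x'-y|\lesssim h$, and we bound $\mathcal K(x,y)$ and $\mathcal K(x',y)$ separately using \eqref{kernel}. Integrating against $|\omega(y)|$ gives the result.
\end{proof}

The criterion of Beale, Kato and Majda \cite{BKM} follows in the usual way.

\begin{cor}\label{continuation}
If $T^*<\infty$, then $\|\omega(t)\|_{L^\infty}$ is unbounded on $[0,T^*)$.
\end{cor}
\begin{proof}
Suppose that it is bounded. By Lemma \ref{modulus}, \eqref{Schur} and Taylor's formula, we have $\|u\|_{C^1}\le C\log(2/h)+Ch\|u\|_{C^2}$ for all small $h$, with $C$ independent of $t$. Optimising in $h$ gives $\|u\|_{C^1}\le C\log(2+\|u\|_{H^j})$. The differential inequality of Theorem \ref{local} then bounds $\|u\|_{H^j}$, and hence $\|u\|_{C^1}$, on $[0,T^*)$. This is a contradiction.
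\end{proof}

\subsection{Preservation of symmetries and swirl}

If $u_0$ is $G$-invariant, then so are $u(t)$ and $p(t)$, by uniqueness (cf.\ \cite[Theorem 2.4]{BO}). The flow $\Phi_t$ of $u$ then consists of volume-preserving diffeomorphisms which commute with $G$. In particular, it preserves isotropy groups and action fields.

Since $X^*$ is a Killing field and $X^*p=0$, the swirl is transported:
\begin{equation}\label{swirl}
(\partial_t+u)\mu_X=-\sg(\nabla p,X^*)+\sg(u,\nabla_uX^*)=0.
\end{equation}
So is the vorticity, in the sense that $(\partial_t+\mathcal L_u)\omega=0$, or equivalently $\Phi_t^*\omega(t)=\omega_0$. Cartan's formula gives $\rD\mu_X=-\iota_{X^*}\omega$ for invariant $u$. Thus, if $u_0$ has constant swirl, then
\begin{equation}\label{basic}
\iota_{X^*}\omega(t)=0\qquad\text{for all }X\in\fG\text{ and all }t.
\end{equation}

\section{Invariant geometry}\label{sec:geometry}

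We now measure how the orbits collapse near the singular set, and how quickly an invariant flow can change their size. For the slice theorem and other standard facts about compact group actions, see \cite{AB,Bredon}.

\subsection{The size of the orbits}

Give $\fG$ an $\Ad(G)$-invariant inner product, scaled so that $|Xw|\le|X||w|$ for $X\in\fG$ and $w\in\R^N$. Let $k$ be the dimension of the principal orbits. For $x\in M$, the linear map
\[
A_x:\fG\to\R^N,\qquad A_xX=Xx=X^*(x),
\]
has rank at most $k$, and its kernel is the isotropy algebra $\fG_x$. Let $\sigma_1(x)\ge\dots\ge\sigma_k(x)$ be its $k$ largest singular values. These are $G$-invariant, $1$-Lipschitz functions with values in $[0,\frac12]$. Put
\[
\sigma=\sigma_k,\qquad b=\prod_{i=1}^k\sigma_i,\qquad b_r=\prod_{i=1}^k(\sigma_i^2+r^2)^{1/2},
\]
with $\sigma=b=b_r=1$ if $k=0$. On principal orbits, $b(x)\approx\vol(Gx)$, and $b_r$ is a regularisation of $b$ at scale $r$.

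The set $\Sigma=\{\sigma=0\}$ is the union of the singular orbits, and has measure zero. Let $k-m$ be the smallest dimension of an orbit. In cohomogeneity two, we have $k=n-2$ and $m=n_*-2$.

\begin{lem}\label{elementary}
For $0<r\le1$, the following hold.
\begin{enumerate}[(i)]
\item We have $b(y)\lesssim b(x)+|x-y|$. If $|x-y|\le r$, then $b(y)\lesssim b_r(x)$.
\item On $M\setminus\Sigma$, we have $\sigma^m\lesssim b\le\sigma$ and $b_r\lesssim(1+r/\sigma)^m\,b$.
\item If $0\le\tau\le1$, then $b_{r^\tau}\lesssim(b_r)^\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) holds because the $\sigma_i$ are bounded and Lipschitz. Part (ii) holds because $\sigma_i\approx1$ for $i\le k-m$, by compactness. For (iii), H\"older's inequality gives $\sigma_i^2+r^{2\tau}\le(\sigma_i^2+r^2)^\tau(\sigma_i^2+1)^{1-\tau}$.
\end{proof}

An invariant function cannot concentrate near a point whose orbit is large.

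\begin{lem}\label{average}
If $f\ge0$ is measurable and $G$-invariant, $x\in M$ and $0<R\le1$, then
\[
\int_{B(x,R)}f\lesssim\frac{R^k}{b_R(x)}\int_Mf.
\]
\end{lem}
\begin{proof}
We may assume that $k\ge1$. Choose orthonormal $X_1,\dots,X_k\in\fG$ so that the vectors $X_ix$ are orthogonal, with lengths $\sigma_i=\sigma_i(x)$. Set $c=\frac12k^{-3/2}$ and
\[
\Psi(t)=e^{t_1X_1}\cdots e^{t_kX_k}x,\qquad t\in[0,c]^k.
\]
Then $\partial_i\Psi=\gamma_iX_ix_i$, where $\gamma_i=e^{t_1X_1}\cdots e^{t_iX_i}$ and $x_i=e^{t_{i+1}X_{i+1}}\cdots e^{t_kX_k}x$. We have $\|\gamma_i-I\|\le ci$. Since the $\sigma_j$ are decreasing, we also have $|x_i-x|\le\sum_{j>i}t_j\sigma_j\le c(k-i)\sigma_i$. Hence $|\partial_i\Psi-X_ix|\le ck\sigma_i$. Integrating along a segment and applying the Cauchy--Schwarz inequality, we obtain
\[
|\Psi(t)-\Psi(t')|\ge\frac12\Big(\sum_i\sigma_i^2|t_i-t_i'|^2\Big)^{1/2}.
\]
Now let each $t_i$ run through the multiples of $4R/\sigma_i$ in $[0,c]$, taking only $t_i=0$ if $\sigma_i=0$. This produces a $2R$-separated subset of $Gx$ with $\gtrsim\prod_i(1+\sigma_i/R)\ge b_R(x)/R^k$ elements. The balls of radius $R$ about these points are disjoint, and $f$ has the same integral over each of them.
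\end{proof}

\subsection{Behaviour near singular orbits}

Let $x_0\in\Sigma$ have isotropy group $K$ and normal space $V$. By the slice theorem, a neighbourhood of $Gx_0$ is equivariantly diffeomorphic to $G\times_KD$, where $D$ is the unit ball of $V$. The action of $K$ on $V$ has the same cohomogeneity as that of $G$ on $M$, and its principal orbits have dimension $j=k-\dim Gx_0\ge1$.

Write $\fG=\fN\oplus\fK$, where $\fK=\mathrm{Lie}(K)$ and $\fN=\fK^\perp$, and identify the tangent space at $[e,v]$ with $\fN\oplus V$. The map $X\mapsto X^*([e,v])$ then becomes
\begin{equation}\label{slice}
\fN\oplus\fK\ni(Y,Z)\mapsto(Y,Zv)\in\fN\oplus V.
\end{equation}

\begin{lem}\label{singular}
Suppose that the cohomogeneity is at most two. With the convention $\dist(x,\emptyset)=1$, we have
\[
\dist(x,\Sigma)\lesssim\sigma(x),\qquad\int_{\{0<\sigma\le a\}}\frac1b\lesssim a\quad\text{for all }a>0.
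\]
\end{lem}
\begin{proof}
We use induction on the cohomogeneity $c$. Both claims are clear away from $\Sigma$, where $\sigma\approx b\approx1$; this covers the case $c=0$. By compactness, it remains to work in one of the neighbourhoods $G\times_KD$.

Let $\sigma^V$ and $b^V$ be the analogues of $\sigma$ and $b$ for the action of $K$ on $V$. They are homogeneous of degrees $1$ and $j$. A change of inner products alters singular values by bounded factors, so \eqref{slice} shows that $\sigma([e,v])\approx\sigma^V(v)$ and $b([e,v])\approx b^V(v)$. Also, the integral of a nonnegative invariant function over $G\times_KD$ is comparable to its integral over $D$.

The group $K$ acts on the unit sphere $S\subset V$ with cohomogeneity $c-1$, and $S$ is connected because $\dim V=j+c\ge2$. Hence the lemma holds for $S$. The first claim follows by homogeneity, since the origin of $V$ is a singular point. For the second, polar coordinates give
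\[
\int_{D\cap\{0<\sigma^V\le a\}}\frac{\rD v}{b^V}=\int_0^1\rho^{c-1}\int_{S\cap\{0<\sigma^V\le a/\rho\}}\frac{\rD\theta}{b^V}\,\rD\rho.
\]
If $c=2$, the inner integral is $\lesssim a/\rho$. If $c=1$, then $S$ is a single orbit, so the inner integral is bounded, and vanishes unless $\rho\lesssim a$. In both cases the total is $\lesssim a$.
\end{proof}

\begin{lem}\label{vanishing}
Suppose that the cohomogeneity is two and that $\Sigma\ne\emptyset$. If a smooth two-form $\omega$ satisfies $\iota_{X^*}\omega=0$ for all $X\in\fG$, then $\omega$ vanishes at every point of $\Sigma$. Consequently, $|\omega|\lesssim\|\omega\|_{C^\alpha}\,\sigma^\alpha$ for $0<\alpha<1$.
\end{lem}
\begin{proof}
Let $x_0\in\Sigma$. The kernel of $\omega(x_0)$ contains $T_{x_0}(Gx_0)$. It also contains $Zv$ for all $Z\in\fK$ and $v\in V$: evaluate $\iota_{Z^*}\omega=0$ at $[e,\tau v]$ using \eqref{slice}, divide by $\tau$, and let $\tau\to0$.

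The vectors $Zv$ span $V_0^\perp$, where $V_0\subseteq V$ is the subspace annihilated by $\fK$. Since $j\ge1$, we have $V_0^\perp\ne0$, so the cohomogeneity of $V$ is at least $\dim V_0+1$. Therefore $\dim V_0\le1$. Thus the kernel of $\omega(x_0)$ has codimension at most one, which forces $\omega(x_0)=0$. The last assertion follows from Lemma \ref{singular}.
\end{proof}

\subsection{Stretching of orbits}

In cohomogeneity two, a flow with constant swirl can only amplify vorticity by enlarging orbits.

\begin{lem}\label{transport}
Suppose that the cohomogeneity is two, and let $u$ be a smooth invariant solution with constant initial swirl. For $y\notin\Sigma$,
\[
|\omega(t,\Phi_ty)|\approx\frac{|\omega_0(y)|}{b(y)}\,b(\Phi_ty).
\]
\end{lem}
\begin{proof}
The points $y$ and $x=\Phi_ty$ have the same isotropy algebra. Let $X_1,\dots,X_k$ be an orthonormal basis of $\fG_y^\perp$, and set $\hat b=|X_1^*\wedge\dots\wedge X_k^*|_\sg$. Then $\hat b\approx b$ at both points.

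The differential $\rD\Phi_t$ preserves action fields, so it induces a map between the two-dimensional normal spaces of the orbits at $y$ and $x$. Let $J$ be the absolute value of the determinant of this map. Since $\Phi_t$ preserves volume, $J\hat b(x)=\hat b(y)$. By \eqref{basic} and the identity $\Phi_t^*\omega(t)=\omega_0$, we also have $J|\omega(t,x)|=|\omega_0(y)|$. Dividing gives the result.
\end{proof}

The next lemma bounds the rate at which $b_r$ changes. Invariance lets us replace derivatives along an orbit by finite differences, so that no singular integral appears.

\begin{lem}\label{stretch}
If $u$ is smooth, $G$-invariant and divergence-free, and $0<r\le1$, then
\[
|u(\log b_r)|\lesssim\|u\|_{L^2}+P_r|\omega|\qquad\text{on }M.
\]
\end{lem}
\begin{proof}
On $M$, we have $b_r(x)^2=r^{2k-2\dim\fG}\det(A_x^{\mathsf T}A_x+r^2I)$, which is smooth in $x$. Let $\{X_i\}$ be an orthonormal basis of $\fG$ diagonalising $A_x^{\mathsf T}A_x$. Since $A_x$ is linear in $x$,
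\[
u(\log b_r)(x)=\sum_i\frac{\langle X_ix,X_iu(x)\rangle}{|X_ix|^2+r^2}.
\]
It therefore suffices to bound $|Xu(x)|/(|Xx|+r)$ when $|X|=1$.

Set $\gamma=\exp X\in G$. On $\R^N$, the map $X$ is skew-symmetric with norm at most one, so the spectral theorem gives $\frac12|Xw|\le|\gamma w-w|\le|Xw|$ for all $w\in\R^N$. Hence $h=|\gamma x-x|\le|Xx|$, and invariance of $u$ gives
\[
|Xu(x)|\le2|\gamma u(x)-u(x)|=2|u(\gamma x)-u(x)|.
\]
If $h=0$, we are done. Otherwise, $P_h|\omega|$ is $G$-invariant, so Lemma \ref{modulus} yields
\[
\frac{|Xu(x)|}{|Xx|+r}\lesssim\frac h{h+r}\big(\|u\|_{L^2}+P_h|\omega|(x)\big).
\]
Finally, $\frac{h}{(h+r)(\rho+h)}\le\frac1{\rho+r}$ for all $\rho\ge0$, so that $\frac h{h+r}P_h|\omega|\le P_r|\omega|$.
\end{proof}

\section{Global solutions}\label{sec:solutions}

By Corollary \ref{continuation}, our task is to bound the vorticity on finite time intervals. We first do so in cohomogeneity at most one, and then turn to the main case of cohomogeneity two.

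\subsection{Cohomogeneity at most one}

The following proposition is a consequence of \cite{BO}. We include a short proof, which shares with \cite{BO} the observation that a singular orbit forces the velocity to be tangent to the orbits.

\begin{prop}\label{cohom1}
Suppose that the cohomogeneity is at most one. If $u$ is a smooth invariant solution on $[0,T)$ with $T<\infty$, then $\omega$ is bounded on $[0,T)\times M$.
\end{prop}
\begin{proof}
If the action is transitive, the invariant vector fields form a finite-dimensional space, and conservation of energy suffices. Assume that the cohomogeneity is one, and allow constants to depend on $u_0$ and $T$. We claim that, on the principal orbits,
\begin{equation}\label{vertical}
|u|\lesssim1,\qquad|Xu(x)|\lesssim|Xx|\quad\text{for all }X\in\fG.
\end{equation}
Since $\fG_x$ annihilates $u(x)$, we may assume that $X\perp\fG_x$, in which case $\sigma(x)|X|\le|Xx|$.

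Let $u^\perp$ be the component of $u$ normal to the orbits. By the divergence theorem, the flux $|u^\perp(x)|\vol(Gx)$ is the same for all principal orbits. If $\Sigma=\emptyset$, then $\sigma\approx b\approx1$. In this case the energy bounds $u^\perp$, and \eqref{swirl} bounds the tangential component, so \eqref{vertical} follows.

Suppose now that $\Sigma\neq\emptyset$, so that $\Sigma$ consists of one or two orbits. Since $\vol(Gx)\to0$ as $x\to\Sigma$, the flux is zero. Thus $u(t)$ belongs to the space $\mathcal V$ of smooth invariant fields that are tangent to the principal orbits. Such fields annihilate invariant functions, so $\partial_t|u|_\sg^2=-u(|u|_\sg^2+2p)=0$ and $u$ is bounded.

The restrictions to $\Sigma$ of elements of $\mathcal V$ form a finite-dimensional space. Fix a linear right inverse of the restriction map, and let $z(t)\in\mathcal V$ be the resulting extension of $u(t)|_\Sigma$. Then $z$ is bounded in $C^2$. Invariant fields are tangent to $\Sigma$, so $\nabla_uu=\nabla_zz$ on $\Sigma$. Also $\nabla p=0$ on $\Sigma$, because there it is both tangent and normal to the orbit. Consequently,
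\[
f=\partial_tz+\nabla_zz
\]
vanishes on $\Sigma$. In particular $\partial_tz$ is bounded on $\Sigma$, and hence in $C^1$. It follows that $|f|\lesssim\dist(\cdot,\Sigma)$.

The difference $w=u-z\in\mathcal V$ solves $\partial_tw+\nabla_uw+\nabla_wz+\nabla p=-f$. The second and fourth terms are orthogonal to $w$, so
\[
\partial_t|w|_\sg^2\lesssim|w|_\sg^2+|w|_\sg\dist(\cdot,\Sigma).
\]
As $w(0)$ vanishes on $\Sigma$, Gr\"onwall's inequality and Lemma \ref{singular} give $|w|\lesssim\sigma$. Hence $|Xw(x)|\lesssim|Xx|$. Moreover, $Xz(x)$ is the derivative of $z$ in the direction $Xx$, so $|Xz(x)|\lesssim|Xx|$. This proves \eqref{vertical}.

At a point of a principal orbit, choose a $\sg$-orthonormal basis $e_0,\dots,e_k$ with $e_0$ normal to the orbit. Put $D_{ij}=\sg(\nabla_{e_i}u,e_j)$, so that $\omega_{ij}=D_{ij}-D_{ji}$. By \eqref{vertical}, $D_{ij}$ is bounded for $i\ge1$, and incompressibility then bounds $D_{00}$. Thus $\omega_{ij}$ is bounded for $i,j\ge1$, and $|D_{0j}|\lesssim1+|\omega|$.

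The vorticity equation expresses $(\partial_t+u)|\omega|^2$ as a constant multiple of $\sum D_{il}\omega_{lj}\omega_{ij}$. Every term has a bounded factor. Indeed, for the first two factors to be unbounded we need $i=0$, $l\ge1$ and $j=0$, and then $\omega_{ij}=0$. Therefore $(\partial_t+u)|\omega|^2\lesssim1+|\omega|^2$, and Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{Cohomogeneity two}

Let $u$, $\alpha$, $L$, $T$ and $T'$ be as in Theorem \ref{apriori}. Constants may now depend on $\alpha$, $L$ and $T$, but not otherwise on $u$, and not on $T'$. If $\Sigma=\emptyset$, then $b\approx1$ and Theorem \ref{apriori} follows from Lemma \ref{transport}. We therefore assume that $m\ge1$.

On $M\setminus\Sigma$, define the initial relative vorticity $\xi=|\omega_0|/b$. Lemmas \ref{vanishing} and \ref{transport} give
\begin{equation}\label{xi}
\xi\lesssim\frac{\sigma^\alpha}b,\qquad|\omega(t,\Phi_ty)|\lesssim\xi(y)\,b(\Phi_ty).
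\end{equation}
Set $s_0=1+\frac1{2m}$. Since $b\gtrsim\sigma^m$, we have $\xi^{s_0}\lesssim\sigma^{-1/2}b^{-1}$. Applying Lemma \ref{singular} on the dyadic level sets of $\sigma$, we obtain
\begin{equation}\label{start}
\|\xi\|_{L^{s_0}}\lesssim1.
\end{equation}

The hypothesis $\alpha>1-\frac2{n_*}=\frac m{m+2}$ says precisely that
\[
\kappa:=\frac{m(1+\alpha)}{2(m-\alpha)}>1.
\]
We can therefore fix $\eta>0$ so small that
\begin{equation}\label{eta}
\eta<\frac\alpha{2m},\qquad\eta+\frac{4\kappa\eta}m\le(\kappa-1)(s_0-1).
\end{equation}
For $\e>0$, consider the open and $G$-invariant set
\[
E=\{y\in M\setminus\Sigma:|\omega(t,\Phi_ty)|>\e\text{ for some }t\in[0,T')\},
\]
and let $\zeta_t=(\xi\one_E)\circ\Phi_t^{-1}$. The function $\zeta_t$ is $G$-invariant, and $\|\zeta_t\|_{L^s}=\|\xi\one_E\|_{L^s}$ for all $s$. By \eqref{xi}, $|\omega(t)|\le\e+C\zeta_tb$ on $M\setminus\Sigma$.

By Lemma \ref{stretch} and \eqref{Schur}, the term $\e$ contributes at most $C_*\e\log(2/r)$ to $|u(\log b_r)|$, where $C_*$ depends only on $(M,\sg)$, the action and the embedding. We now fix $\e=\eta/(2nC_*T)$. Integrating along a trajectory and using conservation of energy, we find that
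\begin{equation}\label{master}
\log\frac{b_r(\Phi_{t_1}y)}{b_r(y)}\le C+\frac\eta{2n}\log\frac1r+C\int_0^{t_1}P_r(\zeta_tb)(\Phi_ty)\,\rD t
\end{equation}
for all $y\in M$, $t_1\in[0,T')$ and $r\in(0,1]$.

The following proposition is the main step.

\begin{prop}\label{gain}
Let $s_0\le s\le2n$, and suppose that $\|\xi\one_E\|_{L^s}\le B$. Then $\|\xi\one_E\|_{L^{s+\eta/2}}$ is bounded by a constant which, in addition to the parameters above, depends only on $s$ and $B$.
\end{prop}
\begin{proof}
In this proof, constants and the meaning of ``large'' may depend on $s$ and $B$. Put $E_\lambda=\{y\in E:\lambda<\xi(y)\le2\lambda\}$. It is enough to show that
\begin{equation}\label{goal}
\vol(E_\lambda)\lesssim\lambda^{-s-\eta}\qquad\text{for large }\lambda,
\end{equation}
for we can then sum $\lambda^{s+\eta/2}\vol(E_\lambda)$ over dyadic $\lambda$. Set
\[
r=\lambda^{-(s-1)/2},\qquad\beta=\lambda^{-1-\eta},
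\]
and split $E_\lambda$ into
\[
E'=E_\lambda\cap\{b_r>\beta\lambda^{-\eta}\},\qquad E''=E_\lambda\cap\{b_r\le\beta\lambda^{-\eta}\}.
\]
The first set is small because of the initial data, and the second because of the dynamics.

\smallskip
\emph{Step 1: the volume of $E'$.} On $E'$, \eqref{xi} gives $b\lesssim\sigma^\alpha/\lambda$. Combining this with the two estimates in Lemma \ref{elementary}(ii), we get
\[
\sigma^{m-\alpha}\lesssim\lambda^{-1},\qquad\lambda^{-2\eta}<\lambda b_r\lesssim(1+r/\sigma)^m\sigma^\alpha.
\]
If $\sigma\ge r$ at some point of $E'$, these inequalities imply $\lambda^{-2\eta}\lesssim\sigma^\alpha\lesssim\lambda^{-\alpha/m}$. By \eqref{eta}, this is false for large $\lambda$. Hence $\sigma<r$ on $E'$, and the second inequality yields
\[
\sigma\le a:=C(\lambda^{2\eta}r^m)^{1/(m-\alpha)}\qquad\text{on }E'.
\]
Now $b\lesssim a^\alpha/\lambda$ on $E'$, and $\frac{1+\alpha}{m-\alpha}=\frac{2\kappa}m$. Thus Lemma \ref{singular} and \eqref{eta} give
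\[
\vol(E')\lesssim\frac{a^\alpha}\lambda\int_{\{0<\sigma\le a\}}\frac1b\lesssim\frac{a^{1+\alpha}}\lambda\approx\lambda^{-1-\kappa(s-1)+4\kappa\eta/m}\le\lambda^{-s-\eta}.
\]

\smallskip
\emph{Step 2: the stretching rate in the region $\{b_r\le\beta\}$.} By Lemma \ref{elementary}(i), there is a constant $C_1$ such that $b\le C_1b_r(x)$ on $B(x,r)$ for every $x$. Define
\[
F_t=P_r\big(\zeta_t\,b\,\one_{\{b\le C_1\beta\}}\big).
\]
By \eqref{Schur}, we have $\|F_t\|_{L^s}\lesssim\beta\log\lambda$. We claim that
\begin{equation}\label{far}
P_r(\zeta_tb)(x)\le F_t(x)+C\qquad\text{whenever }b_r(x)\le\beta.
\end{equation}
For such $x$, the function $\zeta_tb\one_{\{b>C_1\beta\}}$ vanishes on $B(x,r)$. Summing over the radii $R=2^{-i}$ in $(r,1]$, and using Lemma \ref{elementary}(i), H\"older's inequality, and Lemma \ref{average} with $k=n-2$, we obtain
\begin{align*}
P_r(\zeta_tb)(x)-F_t(x)&\lesssim\sum_RR^{-n}\int_{B(x,R)}\zeta_tb
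\lesssim\sum_Rb_R(x)\Big(R^{-n}\int_{B(x,R)}\zeta_t^s\Big)^{1/s}\\
&\lesssim\sum_R\Big(\frac{b_R(x)^{s-1}}{R^2}\Big)^{1/s}.
\end{align*}
Write $R=r^\tau$ with $0\le\tau\le1$. Since $\beta^{s-1}=r^{2+2\eta}$, Lemma \ref{elementary}(iii) gives
\[
b_R(x)^{s-1}\lesssim\beta^{\tau(s-1)}=R^{2+2\eta}.
\]
The last sum is therefore $\lesssim\sum_RR^{2\eta/s}\lesssim1$, which proves \eqref{far}.

\smallskip
\emph{Step 3: the volume of $E''$.} Let $y\in E''$. At some time we have $|\omega(t,\Phi_ty)|>\e$. At that time, \eqref{xi} gives $b_r(\Phi_ty)\ge b(\Phi_ty)\gtrsim\e/\lambda$, and this exceeds $\beta$ for large $\lambda$. Since $b_r(y)\le\beta\lambda^{-\eta}$, there is a first time $t_1$ at which $b_r(\Phi_{t_1}y)=\beta$.

The estimate \eqref{far} applies along the trajectory up to time $t_1$. Also $\log(1/r)\le n\log\lambda$, because $s\le2n$. Hence \eqref{master} gives
\[
\eta\log\lambda\le C+\frac\eta2\log\lambda+C\int_0^{t_1}F_t(\Phi_ty)\,\rD t.
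\]
For large $\lambda$, it follows that $\int_0^{T'}F_t(\Phi_ty)\,\rD t\ge1$ for every $y\in E''$. Since $\Phi_t$ preserves volume, the inequalities of Chebyshev and Minkowski give
\[
\vol(E'')\le\Big(\int_0^{T'}\|F_t\|_{L^s}\,\rD t\Big)^s\lesssim\lambda^{-s-s\eta}(\log\lambda)^s\lesssim\lambda^{-s-\eta},
\]
where we used $s>1$. Together with Step 1, this proves \eqref{goal}.
\end{proof}

Once the exponent exceeds $2n$, we can control every trajectory individually.

\begin{proof}[Proof of Theorem \ref{apriori}]
Starting from \eqref{start} and applying Proposition \ref{gain} finitely many times, we find an exponent $s>2n$ for which $\|\xi\one_E\|_{L^s}\lesssim1$.

Let $y\in M\setminus\Sigma$ and set $r=\sigma(y)$. By Lemma \ref{elementary}(ii), $b_r(y)\lesssim b(y)\le r$. Suppose that $b_r(\Phi_ty)$ reaches the value $r^{-\alpha/2}b_r(y)$, and let $t_1$ be the first time it does so. For $t\le t_1$, the point $x=\Phi_ty$ satisfies $b(x)\lesssim r^{1-\alpha/2}\le r^{1/2}$. Lemma \ref{elementary}(i) then gives, for all $z\in M$,
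\[
\frac{b(z)}{|x-z|+r}\lesssim\frac{r^{1/2}+|x-z|}{|x-z|+r}\lesssim|x-z|^{-1/2}.
\]
Because $s>2n$, H\"older's inequality now yields
\[
P_r(\zeta_tb)(x)\lesssim\int_M\frac{\zeta_t(z)}{|x-z|^{n-1/2}}\,\rD z\lesssim\|\zeta_t\|_{L^s}\lesssim1.
\]
We have $\frac\eta{2n}\le\frac\alpha4$ by \eqref{eta}, so \eqref{master} implies $\frac\alpha2\log\frac1r\le C+\frac\alpha4\log\frac1r$. This forces $r\ge r_0$, for a constant $r_0>0$.

Consequently, if $\sigma(y)<r_0$, then $b(\Phi_ty)\lesssim\sigma(y)^{-\alpha/2}b(y)$ for all $t\in[0,T')$, and \eqref{xi} gives $|\omega(t,\Phi_ty)|\lesssim\sigma(y)^{\alpha/2}\le1$. If $\sigma(y)\ge r_0$, then \eqref{xi} gives $|\omega(t,\Phi_ty)|\lesssim\xi(y)\lesssim r_0^{-m}$ directly. Since $\Phi_t(M\setminus\Sigma)$ is dense in $M$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $T^*$ were finite, then Proposition \ref{cohom1} or Theorem \ref{apriori} would bound the vorticity on $[0,T^*)$, contradicting Corollary \ref{continuation}. So the solution exists for all $t\ge0$. The field $-u_0$ satisfies the same hypotheses, and the symmetry $(t,u,p)\mapsto(-t,-u,p)$ of \eqref{Euler} provides the solution for $t\le0$.
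\end{proof}

\begin{proof}[Proof of Corollary \ref{normaliser}]
The invariant vector fields on $G/H$ correspond to the $H$-fixed vectors in $\fG/\mathrm{Lie}(H)$, and these form the Lie algebra of $N_G(H)/H$. Under our hypothesis, the component of $u_0$ tangent to any principal orbit must therefore vanish. Principal orbits are dense, so $u_0$ is swirl-free and Theorem \ref{main} applies.
\end{proof}

\section{Manifolds with boundary}\label{sec:boundary}

A boundary does not affect the argument, even if the singular set meets it. In cohomogeneity one, the following statement appears in \cite[Section 5]{BO}.

\begin{thm}\label{boundary}
Theorems \ref{main} and \ref{apriori} and Corollary \ref{normaliser} remain true if $M$ is a compact and connected manifold with smooth boundary, and the velocity is required to be tangent to $\partial M$.
\end{thm}
\begin{proof}
Using an invariant collar, form the double $\hat M$. This is a closed $G$-manifold of the same cohomogeneity. Equip it with an invariant metric and embed it equivariantly in $\R^N$. Theorem \ref{local} already allows a boundary, and each $\Phi_t$ maps $M$ onto itself. We used the absence of a boundary in only four places.

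First, in Lemma \ref{modulus}, we now take $\mathcal G$ to be the Green operator of the Hodge Laplacian with absolute boundary conditions. A divergence-free field tangent to $\partial M$ is again the sum of its harmonic part and $\delta\mathcal G\omega$; see \cite[Chapter 17, \S3]{Taylor}. The absolute boundary problem is regular elliptic. For second-order problems of this type with smooth data, the Green matrix satisfies
\[
|\nabla_x^i\mathcal G(x,y)|\lesssim|x-y|^{2-n-i},\qquad i=1,2,
\]
up to the boundary \cite{Solonnikov}. These estimates are local modulo smooth kernels, so they hold on $M$, and they imply \eqref{kernel}.

Second, Lemma \ref{singular} holds on $\hat M$. Its integral estimate restricts to $M$. Its distance estimate passes to $M$ because the folding map $\hat M\to M$ is Lipschitz and preserves isotropy groups.

Third, the proof of Lemma \ref{vanishing} shows that $\omega$ vanishes at the interior points of $\Sigma$. These are dense in $\Sigma$, as one sees in the collar.

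Fourth, in cohomogeneity one the collar shows that $\partial M$ consists of orbits of dimension $n-1$. Hence $\Sigma$ lies in the interior, and the proof of Proposition \ref{cohom1} applies as written.
\end{proof}

In particular, all smooth swirl-free axisymmetric or bi-rotational flows in the unit ball of $\R^n$ are global, for every $n$.

\begin{rmk}
Neither hypothesis can be removed from Theorem \ref{boundary}. The singular solution of Chen and Hou \cite{CH}, whose construction is computer-assisted, starts from smooth data on the compact manifold $D^2\times S^1$. It is invariant under a cohomogeneity two action of $\SO(2)$, and its swirl is not constant. Next, pull back the singular solution of \cite{ABC} to the Riemannian product $T^3\times S^2$. The result is a swirl-free singular solution, invariant under a cohomogeneity three action of $\SO(3)$ for which $N_G(H)/H$ is finite.

We have not shown that swirl can cause blow-up on a \emph{closed} manifold of cohomogeneity two, nor that the exponent $1-\frac2{n_*}$ is optimal on a compact manifold. The Euclidean examples of \cite{SWZswirl} and \cite{SWZZ} suggest that both statements are true.
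\end{rmk}

\end{document}
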